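\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bbm, enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{\mathbbm{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathbf{c_f}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ys}{\mathbf{ys}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\fin}{\operatorname{end}}
\numberwithin{equation}{section}

\begin{document}

\title[The gallery model without retractions]{The gallery model for affine flag varieties\\ without retractions}
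\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a one-page proof of the theorem of Mili\'cevi\'c, Naqvi, Schwer, and Thomas which describes the intersections $IxI\cap (I_P)^yzI$ in an affine flag variety by labeled folded alcove walks. We first show that, however the walls are oriented, an explicit product attached to such walks lists each point of a Schubert cell once. For the orientation given by a chimney, the $(I_P)^y$-orbit of the point can then be read off from the product. The only theorem used is the ordinary Iwahori--Bruhat decomposition. Finally, we deduce the version for partial affine flag varieties, whose index set we correct, as well as the nonemptiness criterion and the recursion for shadows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Folded galleries turn questions about orbits in an affine flag variety into questions about walks in a single apartment. Mili\'cevi\'c, Naqvi, Schwer, and Thomas~\cite{MNST} established such a gallery model for a family of subgroups $(I_P)^y$, whose orbits range from Schubert cells to semi-infinite orbits and which arise in the study of affine Deligne--Lusztig varieties~\cite{GHKR}.

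We give a shorter proof of their theorem, which is stated as Theorem~\ref{thm:main} below. The whole argument is contained in Section~\ref{sec:flag}. The other main results of~\cite{MNST}, on partial flag varieties and on shadows, follow in a paragraph each; see Sections~\ref{sec:partial} and~\ref{sec:shadows}. In the rest of this introduction we state the results and compare our proof with earlier ones. Formal definitions are in Section~\ref{sec:prelim}, and examples are in Section~\ref{sec:examples}.

\subsection{Galleries and double cosets}

Let $\res$ be any field, let $G$ be a split connected reductive group over $F=\res((t))$, and let $I$ and $W$ be its Iwahori subgroup and affine Weyl group. For a standard parabolic subgroup $P=MN$ of $G(F)$ and $y\in W$, put
\[
I_P=(I\cap M)N \qquad\text{and}\qquad (I_P)^y=yI_Py^{-1}.
\]
The \emph{$(P,y)$-chimney} declares one side of each wall of the standard apartment to be negative. At its $i$th step, a \emph{labeled folded alcove walk} $\gamma$ meets a wall, which it either crosses or folds away from, and it records a label $c_i\in\res$. The negative side of this wall is a half-apartment $a_i$, with root group $\{u_{a_i}(c)\mid c\in\res\}$. If $\gamma$ has $l$ steps, we put
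\begin{equation}\label{eq:g}
g(\gamma)=u_{a_1}(c_1)\,u_{a_2}(c_2)\cdots u_{a_l}(c_l).
\end{equation}
The following is \cite[Theorems 1.2 and 5.11]{MNST}, with a formula for the bijection.

\begin{thm}\label{thm:main}
Let $x,y,z\in W$ and let $\vec x$ be a reduced word for $x$. Then $\gamma\mapsto g(\gamma)zI$ is a bijection from the set of labeled folded alcove walks for the $(P,y)$-chimney which have type $\vec x$ and run from the base alcove to the alcove $\z$, onto the set of points of
\[
IxI\cap (I_P)^yzI
\]
in $G(F)/I$.
\end{thm}

Theorem~\ref{thm:parahoric} extends this to parahoric subgroups. We state here the case of $K=G(\res[[t]])$. Write $W_0$ for the spherical Weyl group and $x_\lambda$ for the shortest element of $t^\lambda W_0$.

\begin{thm}\label{thm:Gr}
Let $\lambda$ and $\mu$ lie in the coroot lattice and let $y\in W$. The points of
\[
Kt^\lambda K\cap (I_P)^yt^\mu K
\]
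in $G(F)/K$ are in bijection with the union, over $\lambda'$ in the orbit $W_0\lambda$, of the sets of labeled folded alcove walks for the $(P,y)$-chimney which have type $\vec x_{\lambda'}$ and run from the base alcove to an alcove containing $\mu$.
\end{thm}

For $\lambda$ dominant and regular, this is \cite[Theorem 1.3]{MNST}. For singular $\lambda$ the union is taken there over $W_0$ rather than over $W_0\lambda$. That union is too large, as we show in Example~\ref{eg:correction}. Our set of types is the one used by Haines in \cite[Theorem A]{HainesMV}.

\subsection{Recursive description of shadows}

Shadows, introduced by Graeber and Schwer in~\cite{GS}, record where the positively folded galleries of a given type can end. For faces $\sigma$ and $\tau$ of the base alcove, $\Sh_\y(x\tau,\sigma)$ denotes the set of last faces of those galleries which start at $\sigma$, have the type of a minimal gallery from $\sigma$ to $x\tau$, and always fold away from the alcove~$\y$. The next result is \cite[Theorems 1.1 and 4.8]{MNST}.

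\begin{thm}\label{thm:recursion}
Let $(W,S)$ be an irreducible affine Coxeter system. Let $x,y\in W$ and $s\in S$ with $\ell(ys)>\ell(y)$. Write $H$ for the wall between $\y$ and $\ys$, $r_H$ for the reflection in $H$, and $H^{ys}$ for the closed side of $H$ containing $\ys$. Then
\[
\Sh_{\ys}(x\tau,\sigma)=\Sh_\y(x\tau,\sigma)\cup r_H\bigl(H^{ys}\cap\Sh_\y(x\tau,\sigma)\bigr).
\]
\end{thm}

\noindent Here the intersection denotes the set of faces in the shadow which lie in $H^{ys}$. The proof in~\cite{MNST} uses two families of operators which fold and unfold parts of galleries. We show that the recursion is the rule for multiplying a Bruhat cell by $IsI$.

\subsection{Relation to earlier proofs}

Decomposing a Schubert cell one letter at a time is an old idea. It is found in the work of Deodhar~\cite{Deodhar}, Curtis~\cite{Curtis}, and Billig and Dyer~\cite{BD}, and in the language of galleries in that of Gaussent and Littelmann~\cite{GL}. Labeled folded alcove walks are due to Parkinson, Ram, and Schwer, whose Theorem~7.1 in~\cite{PRS} treats the Borel case. Their rewriting algorithm already produces products of the shape~\eqref{eq:g}.

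For general $P$ we know of two earlier approaches. The first, in~\cite{MNST}, extends the algorithm of~\cite{PRS}. It rewrites a point of $IxI$ case by case using three relations in $G(F)$, among them the Main Folding Law. It also imports the disjointness of the double cosets $I_PzI$ from \cite[Lemma 11.2.1]{GHKR}.

The second approach lifts galleries, panel by panel, along a retraction of the Bruhat--Tits building; compare \cite[Proposition A.3]{PR} and~\cite{APvM}. One must then know that the fibers of the retraction are the orbits in question. Mili\'cevi\'c, Schwer, and Thomas~\cite{MST} do this with the chimney retractions constructed in~\cite{MNST} and results from~\cite{GHKR}. For closely related intersections, Haines~\cite{HainesMV} uses the retraction from an alcove chosen deep enough for a given bounded part of the building, relying on~\cite{HKM}. These works also prove things which we do not consider, namely results for more general groups in~\cite{MST} and pavings by schemes in~\cite{HainesMV}.

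Our simplification comes from two observations.
\begin{enumerate}
\item The product~\eqref{eq:g} parameterizes $IxI$ for \emph{every} choice of one side of each wall, whether or not this choice comes from a subgroup or a retraction (Proposition~\ref{prop:cell}). Passing from walks to points, we have nothing to rewrite. All three labeling rules come from deleting one point from a projective line.
\item To separate the orbits, it is enough that each \emph{single} element of $I_P$ is conjugated into $I$ by some translation (Lemma~\ref{lem:Q}). Such conjugation is a standard device, which lies behind the deep alcoves of~\cite{GHKR, HKM, HainesMV}. Here the translation may depend on the element, so no uniform choice is required.
\end{enumerate}
Thus the proof uses no building, retraction, or folding law. It does not use the Iwasawa decomposition or \cite[Lemma 11.2.1]{GHKR}, and instead yields the decomposition $IWI=\bigsqcup_{z\in W}I_PzI$ as a by-product. We take only definitions from~\cite{MNST}.

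\section{Preliminaries}\label{sec:prelim}

In this section we fix notation, list the classical facts that we will use, and recall the combinatorial definitions.

\subsection{The apartment and the group}

Let $\cO=\res[[t]]$. We regard $G$ as a split group over~$\res$, with split maximal torus $T$ and opposite Borel subgroups $B,B^-\supseteq T$. Let $\Phi$ be the root system, assumed irreducible as in~\cite{MNST}, let $\Phi^+$ be the set of roots of $B$, and let $R^\vee$ be the coroot lattice. Fix a root homomorphism $e_\alpha\colon\mathbb{G}_a\to G$ over $\res$ for each $\alpha\in\Phi$.

The group $W=R^\vee\rtimes W_0$ acts on the apartment $A=R^\vee\otimes\R$, with $t^\lambda$ translating by $\lambda$. The \emph{half-apartments} are the sets
\[
a(\alpha,m)=\{v\in A\mid\langle\alpha,v\rangle\le m\}\qquad(\alpha\in\Phi,\ m\in\Z),
\]
and their boundaries are the \emph{walls}. The \emph{base alcove} $\fa$ is given by $0\le\langle\alpha,v\rangle\le1$ for all $\alpha\in\Phi^+$. The reflections in its walls form the Coxeter generating set $S$ of $W$, with length function $\ell$. For $z\in W$ we write $\z=z\fa$.

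The Iwahori subgroup $I$ is the preimage of $B^-(\res)$ in $G(\cO)$. We lift $t^\lambda w\in W$ to $\lambda(t)\dot w\in G(F)$, where $\dot w\in N_G(T)(\res)$ represents $w\in W_0$. This lift is unique up to $T(\res)$, and the choice will never matter. For $a=a(\alpha,m)$ and $c\in\res$, put $u_a(c)=e_\alpha(ct^m)$ and $U_a=u_a(\res)$. Directly from the definitions,
\begin{equation}\label{eq:conj}
zU_az^{-1}=U_{za}\qquad\text{for all }z\in W.
\end{equation}
Roots are named with respect to $B^-$ in~\cite{MNST}, but the geometry is the same: $I$ fixes $\fa$, $t^\lambda$ translates by $\lambda$, and $B$ corresponds to the antidominant direction.

We will use the Iwahori--Bruhat decomposition in the following form; see \cite[\S2]{IM}, \cite[\S6.5]{BT}, and \cite[Chapter IV, \S2]{Bourbaki}. Let $s\in S$.
\begin{enumerate}[label=(B\arabic*)]
\item The double cosets $IzI$, for $z\in W$, are pairwise disjoint.
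\item The product $IzIsI$ equals $IzsI$ if $\ell(zs)>\ell(z)$, and $IzsI\cup IzI$ otherwise. The same holds with $s$ on the left. In particular, $I\cup IsI$ is a group.
\item If $b$ is the half-apartment containing $\fa$ but not $s\fa$, then $IsI=\bigsqcup_{u\in U_b}usI$.
\end{enumerate}

\subsection{Orientations, chimneys, and galleries}

An \emph{orientation} will mean any set $\xi$ of half-apartments which contains exactly one side of each wall. That side is called \emph{negative}, and the other \emph{positive}.

Let $P=MN\supseteq B(F)$ be a parabolic subgroup of $G(F)$, with Levi factor $M\supseteq T(F)$ and unipotent radical $N$. Write $\Phi_M$ and $\Phi_N$ for the sets of roots of $M$ and $N$.

\begin{definition}[{\cite[Definitions 3.1, 3.7, and 5.3]{MNST}}]
The \emph{$P$-chimney} is the orientation
\[
\xi_P=\{a(\alpha,m)\mid\alpha\in\Phi_N\}\cup\{a(\alpha,m)\mid\alpha\in\Phi_M,\ \fa\subset a(\alpha,m)\}.
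\]
For $y\in W$, the \emph{$(P,y)$-chimney} is $\xi_{P,y}=y\cdot\xi_P$.
\end{definition}

Let $\vec x=(s_{j_1},\dots,s_{j_l})$ be a reduced word for $x\in W$. A \emph{gallery of type $\vec x$} from $z_0\fa$ to $z_l\fa$ is a sequence $\gamma=(z_0,\dots,z_l)$ in $W$ with $z_i\in\{z_{i-1},z_{i-1}s_{j_i}\}$. We put $\fin(\gamma)=z_l$. The \emph{wall of the $i$th step} is the wall $H_i$ between $z_{i-1}\fa$ and $z_{i-1}s_{j_i}\fa$. This step is a \emph{fold} if $z_i=z_{i-1}$ and a \emph{crossing} otherwise. The gallery is \emph{positively folded} for $\xi$ if, at each fold, $z_i\fa$ is on the positive side of $H_i$.

\begin{definition}[{compare \cite[Definition 5.9]{MNST}}]\label{def:walk}
A \emph{labeled folded alcove walk} for $\xi$, or \emph{labeled walk} for short, is a positively folded gallery whose $i$th step carries a label $c_i$, where
\begin{enumerate}
\item $c_i\in\res$ for a crossing from the negative to the positive side;
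\item $c_i=0$ for a crossing from the positive to the negative side; and
\item $c_i\in\res^\times$ for a fold.
\end{enumerate}
The element $g(\gamma)$ is given by~\eqref{eq:g}, where $a_i\in\xi$ is the negative side of $H_i$.
\end{definition}

\section{Positively folded galleries and double cosets}\label{sec:cosets}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:flag}, and pass to parahoric subgroups in Section~\ref{sec:partial}.

\subsection{The affine flag variety}\label{sec:flag}

Our first result involves neither $P$ nor $y$.

\begin{prop}\label{prop:cell}
Let $\xi$ be any orientation, let $w,x\in W$, and let $\vec x$ be a reduced word for~$x$. Then
\[
wIxI=\bigsqcup_\gamma g(\gamma)\fin(\gamma)I,
\]
where $\gamma$ runs over the labeled walks for $\xi$ of type $\vec x$ which start at $\w$.
\end{prop}

\begin{proof}
The case $x=1$ is trivial. Suppose that $x=s\in S$. Let $a$ be the negative side of the wall between $w\fa$ and $ws\fa$, and write $\{w,ws\}=\{w_-,w_+\}$ with $w_-\fa\subset a$. The elements $w$ and $w_-$ lie in the same left coset of the group $I\sqcup IsI$, and $w_-^{-1}a$ is the half-apartment $b$ in~(B3). So by (B3) and~\eqref{eq:conj},
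\[
wI\sqcup wIsI\;=\;w_-I\sqcup w_-IsI\;=\;w_-I\sqcup\bigsqcup_{c\in\res}u_a(c)w_+I.
\]
Now delete $wI$ from both sides. If $w=w_-$, there remain the cosets $u_a(c)w_+I$ with $c\in\res$, which are those given by the steps of kind (1) in Definition~\ref{def:walk}. If $w=w_+$, we have deleted the term $c=0$. There remain $w_-I=u_a(0)w_-I$ and the cosets $u_a(c)w_+I$ with $c\in\res^\times$, which are those given by the steps of kinds (2) and (3). This proves the case $x=s$.

In general, let $\vec x$ be a reduced word for $x'$ followed by a letter $s$. By (B2) and induction,
\[
wIxI=wIx'IsI=\bigcup_{\gamma'}g(\gamma')\fin(\gamma')IsI,
\]
where $\gamma'$ runs over the labeled walks from $\w$ of the shorter type. This union is disjoint. Indeed, if $h,h'\in wIx'I$ and $hIsI$ meets $h'IsI$, then $h'\in hI\cup hIsI$. But $hIsI\subseteq wIxI$ does not meet $wIx'I$, by (B1), and so $h'I=hI$. Applying the case $x=s$ to each $\fin(\gamma')IsI$ now appends one labeled step to $\gamma'$ in all possible ways, and gives the result.
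\end{proof}

From here on we put $Q=(I_P)^y$, and all galleries are folded with respect to $\xi_{P,y}$.

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item For all $a\in\xi_{P,y}$ we have $U_a\subseteq Q$. Hence $g(\gamma)\in Q$ for every labeled walk $\gamma$.
\item The double cosets $QzI$, for $z\in W$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:conj} and the equality $QzI=y\,I_P(y^{-1}z)I$, we may assume that $y=1$.

For (1), let $a=a(\alpha,m)$. If $\alpha\in\Phi_N$, then $U_a\subseteq N$. Otherwise $\alpha\in\Phi_M$ and $\fa\subset a$. The latter means that $m\ge1$, or that $m=0$ and $\alpha$ is negative, so $U_a\subseteq I\cap M$.

For (2), choose $\nu\in R^\vee$ whose pairing is zero with the simple roots of $M$ and positive with the other simple roots. Conjugation by $t^{r\nu}$ fixes $M$ pointwise. For $\beta\in\Phi_N$ and $f\in F$, it sends $e_\beta(f)$ to $e_\beta(t^{r\langle\beta,\nu\rangle}f)$, which lies in $I$ for all large integers $r$. Any $q\in I_P$ is the product of an element of $I\cap M$ and finitely many such $e_\beta(f)$, so $t^{r\nu}qt^{-r\nu}\in I$ for some $r$. If now $z'\in qzI$ with $z,z'\in W$, then $t^{r\nu}z'\in It^{r\nu}zI$, and $z'=z$ by (B1).
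\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cell} with $w=1$, each point of $IxI$ equals $g(\gamma)\fin(\gamma)I$ for exactly one labeled walk $\gamma$ of type $\vec x$ from $\fa$, and every such walk occurs. By Lemma~\ref{lem:Q}, this point lies in $QzI$ if and only if $\fin(\gamma)=z$.
\end{proof}

\subsection{Partial affine flag varieties}\label{sec:partial}

Let $\sigma$ and $\tau$ be any nonempty faces of $\fa$; they need not contain the origin. The stabilizer $W_\tau$ of $\tau$ in $W$ is generated by a subset of $S$, and $K(\tau)=IW_\tau I$ is the corresponding parahoric subgroup. An element $d$ is \emph{right-$W_\tau$-reduced} if it is the shortest element of $dW_\tau$. In this case $\ell(dv)=\ell(d)+\ell(v)$ for all $v\in W_\tau$; see \cite[\S2.3]{AB}.

Write $E(w,\vec x)$ for the set of elements $\fin(\gamma)$, where $\gamma$ is a positively folded gallery of type $\vec x$ starting at $\w$. Every such gallery admits a labeling, so Proposition~\ref{prop:cell} and Lemma~\ref{lem:Q}(1) give
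\begin{equation}\label{eq:ends}
QwIxI=Q\,E(w,\vec x)\,I.
\end{equation}
For $v\in W_\tau$ we have $wv\in E(w,\vec v)\subseteq wW_\tau$. Taking the union over $v$, we obtain
\begin{equation}\label{eq:QK}
QwK(\tau)=Q\,wW_\tau\,I.
\end{equation}

\begin{thm}\label{thm:parahoric}
Let $x,y,z\in W$. Let $D$ be the set of right-$W_\tau$-reduced elements of $W_\sigma xW_\tau$, and fix a reduced word $\vec d$ for each $d\in D$. Then $\gamma\mapsto g(\gamma)zK(\tau)$ is a bijection from the union, over $d\in D$, of the sets of labeled walks of type $\vec d$ from $\fa$ to an alcove containing $z\tau$, onto the set of points of
\[
K(\sigma)xK(\tau)\cap(I_P)^yzK(\tau)
\]
in $G(F)/K(\tau)$.
\end{thm}

\begin{proof}
By (B2), $K(\sigma)xK(\tau)=IW_\sigma xW_\tau I=IDK(\tau)$. If $h\in IdI$ with $d\in D$, and $1\ne v\in W_\tau$, then $hIvI\subseteq IdvI$ does not meet $IDI$. So $hK(\tau)\cap IDI=hI$, and the projection $IDI/I\to K(\sigma)xK(\tau)/K(\tau)$ is a bijection. By Proposition~\ref{prop:cell}, the cosets $g(\gamma)\fin(\gamma)K(\tau)$ therefore list each point of $K(\sigma)xK(\tau)$ once, as $\gamma$ runs over the labeled walks from $\fa$ of the types $\vec d$. By~\eqref{eq:QK} and Lemma~\ref{lem:Q}, such a coset lies in $QzK(\tau)$ if and only if $\fin(\gamma)\in zW_\tau$. This says that the last alcove of $\gamma$ contains $z\tau$, and the coset is then $g(\gamma)zK(\tau)$.
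\end{proof}

Theorem~\ref{thm:Gr} is the case in which $\sigma$ and $\tau$ are the origin, $x=t^\lambda$, and $z=t^\mu$, since then $D=\{x_{\lambda'}\mid\lambda'\in W_0\lambda\}$.

\begin{remark}\label{rem:compare}
Suppose that $x$ is the shortest element of $W_\sigma xW_\tau$, as is the case for $x_\lambda$ in $W_0t^\lambda W_0$ when $\lambda$ is dominant. Every element of this double coset can be written as $wxv$ with $w\in W_\sigma$, $v\in W_\tau$, and lengths adding \cite[\S2.3]{AB}. Hence $D\subseteq W_\sigma x$. Counting cosets of $W_\tau$ shows that equality holds exactly when $W_\sigma\cap xW_\tau x^{-1}$ is trivial.

The statement of \cite[Theorem 5.14]{MNST} has all of $W_\sigma x$ in place of $D$, and requires the walks to end at $\z$ itself. For $\tau=\fa$ it agrees with Theorem~\ref{thm:parahoric}. In general both changes are needed; see Example~\ref{eg:correction}.
\end{remark}

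\section{A recursive description of shadows}\label{sec:shadows}

In this section we deduce the nonemptiness criterion and Theorem~\ref{thm:recursion} from~\eqref{eq:ends}. Both statements depend on $x$ only through $W_\sigma xW_\tau$, so we take $x$ to be the shortest element of this double coset. The types of minimal galleries from $\sigma$ to $x\tau$ are then given by the reduced words $\vec x$.

\begin{definition}[{compare \cite[Section 3.4]{MNST}}]
Put $Z=\bigcup_{w\in W_\sigma}E(w,\vec x)$. The \emph{shadow} of $x\tau$ starting at $\sigma$ is
\[
\Sh_{P,y}(x\tau,\sigma)=\{z\tau\mid z\in Z\}.
\]
If $P=G(F)$, so that the chimney consists of the half-apartments containing $\y$, we write $Z_y$ for $Z$ and $\Sh_\y(x\tau,\sigma)$ for the shadow.
\end{definition}

By~\eqref{eq:QK} we have $QK(\sigma)=QW_\sigma I$, and so~\eqref{eq:ends} gives
\begin{equation}\label{eq:shadow}
QK(\sigma)xI=QZI.
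\end{equation}
In particular, by Lemma~\ref{lem:Q}(2), shadows do not depend on the choice of reduced word. We next recover \cite[Theorem 5.16]{MNST}.

\begin{thm}\label{thm:nonempty}
The intersection $K(\sigma)xK(\tau)\cap(I_P)^yzK(\tau)$ is nonempty exactly when $z\tau\in\Sh_{P,y}(x\tau,\sigma)$.
\end{thm}

\begin{proof}
It is nonempty if and only if $z\in QK(\sigma)xK(\tau)$. By~\eqref{eq:shadow} and~\eqref{eq:QK} this set is $QZW_\tau I$. By Lemma~\ref{lem:Q}(2), it contains $z$ if and only if $z\in ZW_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Shadows depend only on $(W,S)$, and every irreducible affine Coxeter system arises from some split group $G$. Take $P=G(F)$, so that $Q=yIy^{-1}$ and~\eqref{eq:shadow} reads $Iy^{-1}K(\sigma)xI=Iy^{-1}Z_yI$. The same holds with $ys$ in place of $y$. As $\ell(ys)>\ell(y)$, (B2) gives
\[
Isy^{-1}Z_{ys}I=Isy^{-1}K(\sigma)xI=IsIy^{-1}K(\sigma)xI=IsIy^{-1}Z_yI.
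\]
Note that $r_H=ysy^{-1}$, and that $\ell(sy^{-1}z)<\ell(y^{-1}z)$ if and only if $\z\subset H^{ys}$. So by (B2), $IsIy^{-1}zI$ consists of $Isy^{-1}zI$ together with, when $\z\subset H^{ys}$, the cell $Iy^{-1}zI=Isy^{-1}(r_Hz)I$. Comparing cells by (B1), we get
\[
Z_{ys}=Z_y\cup\{r_Hz\mid z\in Z_y,\ \z\subset H^{ys}\}.
\]
Now pass from $z$ to $z\tau$. If $z\tau\subset H^{ys}$ but $\z\not\subset H^{ys}$, then $z\tau$ lies in $H$ and is fixed by $r_H$. Reflecting these faces as well therefore adds nothing, and the formula follows.
\end{proof}

\begin{remark}
As in~\cite{MNST}, this recursion computes the shadows for all chimneys. With $\nu$ as in the proof of Lemma~\ref{lem:Q}, each half-apartment in $\xi_{P,y}$ contains the alcove $yt^{-r\nu}\fa$ for all large~$r$. Only finitely many walls occur in galleries of type $\vec x$ which start in $W_\sigma$. So for large $r$, the shadow for $\xi_{P,y}$ equals the shadow for this alcove.
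\end{remark}

\section{Examples}\label{sec:examples}

We close by illustrating Theorem~\ref{thm:main} and justifying the changes described in Remark~\ref{rem:compare}.

\begin{example}
Let $G=\mathrm{SL}_2$, let $P$ be the upper triangular subgroup, and let $y=1$. Identify $A$ with $\R$ so that $\fa=[0,1]$, and let $s_1$ and $s_0$ be the reflections in $0$ and $1$. The chimney consists of the half-lines $(-\infty,m]$. A positively folded gallery of type $(s_1,s_0)$ from $\fa$ either crosses $0$ and $-1$, or crosses $0$ and folds at $-1$, or folds at $0$ and crosses $1$. Accordingly,
\[
Is_1s_0I\;=\;s_1s_0I\ \sqcup\bigsqcup_{c_2\in\res^\times}\begin{pmatrix}1&c_2t^{-1}\\0&1\end{pmatrix}s_1I\ \sqcup\bigsqcup_{c_1\in\res^\times,\ c_2\in\res}\begin{pmatrix}1&c_1+c_2t\\0&1\end{pmatrix}s_0I.
\]
The three pieces are the intersections with $I_Ps_1s_0I$, $I_Ps_1I$, and $I_Ps_0I$.
\end{example}

\begin{example}\label{eg:correction}
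Let $G$, $P$, and $y$ be arbitrary and let $\lambda=\mu=0$. Then $Kt^\lambda K\cap Qt^\mu K=K$ is a single point of $G(F)/K$. However, for each $w\in W_0$ the unfolded gallery of type $\vec w$ ends at an alcove containing $0$. So the union over $w\in W_0$ in \cite[Theorem 1.3]{MNST}, which also appears in \cite[Theorem 1.3]{MST}, has at least $|W_0|\ge2$ elements.

For any dominant $\lambda$, Theorem~\ref{thm:main} and~\eqref{eq:QK} show that this larger union is in bijection with $(Kx_\lambda I\cap Qt^\mu K)/I$. Take $\res$ finite and sum over $\mu$. If $\lambda$ is singular then $D\subsetneq W_0x_\lambda$, so there are more walks than points of $Kt^\lambda K/K$. Counting points modulo $I$ instead does not repair the statement, because $Kx_\lambda I\subsetneq Kt^\lambda K$ for $\lambda\ne0$.

Finally, let $\sigma=\fa$, let $\tau$ be the origin, let $x=1$, and let $1\ne z\in W_0$. The intersection in Theorem~\ref{thm:parahoric} is again the single point $K$. The only walk of the empty type ends at $\fa$, which contains $z\tau$ but differs from $\z$. So the last alcove cannot be required to equal $\z$.
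\end{example}

\end{document}
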